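\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\LO}{\mathcal{O}}

\title[Iterated multiplicative functions]{A short proof for the maximal order of iterated multiplicative functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11N37}
\keywords{maximal order, multiplicative function, iterated divisor function}

\begin{document}

\begin{abstract}
Answering a question of Ramanujan, Buttkewitz, Elsholtz, Ford and Schlage-Puchta found the maximal order of $\log d(d(n))$. Elsholtz, Technau and Technau extended this to a class of multiplicative functions $f$ that includes the ideal counting functions of quadratic fields. Both proofs depend on the structure of the least integer at which $f$ takes a prescribed value.

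Here we give a short proof of the general theorem that needs no such structure. It yields the same constant and the same error term under fewer hypotheses. Once a small set of primes has been discarded, the upper bound follows from the Cauchy--Schwarz inequality and the fact that a positive integer is at least the sum of its prime factors.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Maximal orders of multiplicative functions}
Let $d$ be the divisor function, and write $\log_k$ for the logarithm iterated $k$ times. A classical theorem of Wigert~\cite{Wigert} states that
\[
  \max_{n\le x}\log d(n)=(\log 2+o(1))\frac{\log x}{\log_2 x}.
\]
Ramanujan~\cite{Ramanujan} made this more precise, and Shiu~\cite{Shiu}, among others, extended it to many multiplicative functions $f$ for which $f(p^\nu)$ depends only on $\nu$. Such results can be proved one prime at a time, because $\log f(n)$ and $\log n$ are both additive. The function $\log f(f(n))$ is in general not additive, since the values of $f$ at coprime integers may share prime factors.

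\subsection{On iterates of multiplicative functions}
Ramanujan~\cite{Ramanujan} used the integers $\prod_{p\le t}p^{p-1}$ to exhibit large values of $d(d(n))$. Upper bounds were given by Erd\H{o}s and K\'atai~\cite{EK}, Erd\H{o}s and Ivi\'c~\cite{EI} and Smati~\cite{Smati1,Smati2}. Finally, Buttkewitz, Elsholtz, Ford and Schlage-Puchta~\cite{BEFS} proved that
\begin{equation}\label{eq:dd}
  \max_{n\le x}\log d(d(n))
  =\frac{\sqrt{\log x}}{\log_2 x}\left(c+\LO\left(\frac{\log_3 x}{\log_2 x}\right)\right),
\end{equation}
where
\begin{equation}\label{eq:c}
  c=\Biggl(8\sum_{k=1}^\infty\log^2\Bigl(1+\frac1k\Bigr)\Biggr)^{1/2}.
\end{equation}
Elsholtz, Technau and Technau~\cite{ETT} generalised~\eqref{eq:dd} to multiplicative functions that behave like $d$ on a set of primes of positive relative density. The purpose of this note is to give a simpler proof of their main results, Theorems~\ref{thm:upper} and~\ref{thm:lower} below.

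The difficulty lies in the upper bound. In~\cite{BEFS} and~\cite{ETT} the prime factors of $f(n)$ are first split according to the size of their exponents. For each of the two resulting parts $N$, one studies the least integer $m_N$ with $f(m_N)=N$. An exchange argument shows that $f$ takes a prime value on most of the prime powers exactly dividing $m_N$, and one then determines which value occurs at which position. Large exponents, and integers with few prime factors, require estimates of their own.

Our proof has none of these steps. We work with $n$ itself and discard, with a trivial bound, those primes of $f(n)$ that are small or that come from a small prime of $n$. For the remaining primes a single chain of inequalities gives the sharp constant. One of the hypotheses of~\cite{ETT} serves only the exchange argument, and it can now be dropped.

The closest precedent is the treatment of $\omega(d(n))$, the number of distinct prime factors of $d(n)$, in~\cite[Theorem~2]{BEFS}. There, too, $n$ is split at a point near $\sqrt{\log n}$, and an integer is compared with the sum of its prime factors. What we add is that this route also controls the exponents in $f(n)$, provided that prime factors are counted with multiplicity and that each unwanted prime is discarded with its whole exponent. The Cauchy--Schwarz step (Lemma~\ref{lem:CS}) and the construction for the lower bound are due to~\cite{BEFS} and were adapted to the present setting in~\cite{ETT}. We prove both in full.

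\subsection{Plan of the paper}
Section~\ref{sec:proto} recalls the principal examples and Section~\ref{sec:results} states the general results, from which the examples are deduced in Section~\ref{sec:fields}. The proof of the general results is self-contained and occupies Sections~\ref{sec:aux}--\ref{sec:lower}. The new argument is in Section~\ref{sec:upper}.

\section{The prototypes: quadratic fields and quadratic forms}\label{sec:proto}

For a quadratic number field $K$ and $n\in\NN$, let $f_K(n)$ be the number of ideals of norm $n$ in the ring of integers of $K$, and put $f_K(0)=1$. Throughout, $\log 0=-\infty$.

\begin{thm}[{\cite[Theorem~3.1]{ETT}}]\label{thm:fields}
For every fixed quadratic number field $K$, and with $c$ as in~\eqref{eq:c},
\[
  \max_{n\le x}\log f_K(f_K(n))
  =\frac{\sqrt{\log x}}{\log_2 x}\left(\frac{c}{\sqrt2}+\LO\left(\frac{\log_3 x}{\log_2 x}\right)\right).
\]
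\end{thm}

If $K$ is imaginary of class number one and has $w$ units, then $wf_K(n)$ is the number of representations of $n\ge1$ by the norm form. The theorem therefore covers the normalised representation functions of $x^2+y^2$ (with $w=4$), of $x^2+xy+y^2$ (with $w=6$), and of $x^2+2y^2$ and $x^2+xy+ky^2$ for $k\in\{2,3,5,11,17,41\}$ (with $w=2$). These are the cases listed in~\cite[Theorem~2.3]{ETT}.

\begin{cor}[{\cite[Corollary~2.2]{ETT}}]
The formula of Theorem~\ref{thm:fields} also holds for $r_2(n)=\#\{(a,b)\in\ZZ^2:a^2+b^2=n\}$ in place of $f_K(n)$.
\end{cor}

\begin{proof}
Let $\delta=f_{\QQ(i)}$. For $m\ge1$ we have $r_2(m)=4\delta(m)$ and $\delta(2m)=\delta(m)$. So $r_2(r_2(n))=4\delta(\delta(n))$ if $\delta(n)\ne0$, and otherwise both iterates equal~$1$.
\end{proof}

\section{Hypotheses and the general results}\label{sec:results}

Let $Q=\{q_1<q_2<\cdots\}$ be an infinite set of primes, and let $g\colon\NN_0\to\NN$ satisfy $g(0)=1$. Write $g^\dagger(y)$ for the least $\nu\in\NN$ with $g(\nu)=y$, when there is one, and put
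\begin{equation}\label{eq:Cg}
  \Delta_k=\log\frac{g(k)}{g(k-1)}\quad(k\ge1),\qquad
  C_g=\Biggl(8\sum_{k=1}^\infty\Delta_k^2\Biggr)^{1/2}.
\end{equation}
We assume that, for some constants $\kappa,c_\dagger>0$,
\begin{enumerate}
\item[(H.1)] $q_j=\kappa j(\log j+\log_2 j+\LO(1))$ as $j\to\infty$,
\item[(H.2)] $g$ is non-decreasing,
\item[(H.3)] every $q\in Q$ is a value of $g$, and $g^\dagger(q)=c_\dagger q+\LO(q/\log q)$,
\item[(H.4)] $C_g$ is finite.
\end{enumerate}
These conditions are implied by the assumptions (A.1)--(A.7) of~\cite[\S4]{ETT}. Indeed, (H.1) and (H.2) are (A.1) and (A.2), and (H.3) follows from (A.3) and (A.7). Condition (H.4) follows from (A.5), which gives $\Delta_k\ll k^{-1/2-\epsilon}$. We do not assume (A.4), a lower bound for $g^\dagger$ on products, or (A.6), a linear bound for $g$. Nor do we need $g$ to attain products of primes from $Q$.

Let $f$ be a multiplicative function such that, for all primes $p$ and all $\nu\ge1$,
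\begin{equation}\label{eq:f}
  f(p^\nu)=g(\nu)\quad\text{if }p\in Q,\qquad
  f(p^\nu)\in\{0,1\}\quad\text{if }p\notin Q.
\end{equation}
Put $f(0)=1$ and
\[
  M(x)=\max_{n\le x}\log f(f(n)).
\]
Implied constants may depend on $Q$ and $g$, and $x$ is always taken to be large. The next three statements are Theorems~4.1 and~4.2 and Corollary~4.3 of~\cite{ETT}, under the weaker hypotheses (H.1)--(H.4).

\begin{thm}\label{thm:upper}
We have
\[
  M(x)\le\frac{\sqrt{\log x}}{\log_2 x}
  \left(\frac{C_g}{\sqrt{\kappa c_\dagger}}+\LO\left(\frac{\log_3 x}{\log_2 x}\right)\right).
\]
\end{thm}

\begin{thm}\label{thm:lower}
If $g(\nu)=\alpha\nu+1$ with $\alpha\in\NN$, then
\[
  M(x)\ge\frac{\sqrt{\log x}}{\log_2 x}
  \left(\frac{C_g}{\sqrt{\kappa/\alpha}}+\LO\left(\frac{\log_3 x}{\log_2 x}\right)\right).
\]
\end{thm}

In the latter case $g^\dagger(q)=(q-1)/\alpha$, so $c_\dagger=1/\alpha$ and the two bounds agree.

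\begin{cor}\label{cor:main}
If $g(\nu)=\alpha\nu+1$ with $\alpha\in\NN$, then
\[
  M(x)=\frac{\sqrt{\log x}}{\log_2 x}
  \left(\frac{C_g}{\sqrt{\kappa/\alpha}}+\LO\left(\frac{\log_3 x}{\log_2 x}\right)\right).
\]
\end{cor}

Taking $\alpha=1$ and $Q$ the set of all primes, we recover~\eqref{eq:dd}.

\section{Proof of Theorem~\ref{thm:fields}}\label{sec:fields}

Let $Q$ be the set of primes that split in $K$. By unique factorisation of ideals, $f_K$ is multiplicative. Moreover, $f_K(p^\nu)$ equals $\nu+1$ if $p$ splits, $1$ if $p$ ramifies, and $\frac12(1+(-1)^\nu)$ if $p$ is inert. Thus~\eqref{eq:f} and (H.2)--(H.4) hold with $g(\nu)=\nu+1$, and $C_g=c$.

The split primes are those lying in a certain half of the reduced residue classes modulo the discriminant of $K$ (see~\cite[Chapter~13]{IR}). The prime number theorem for arithmetic progressions~\cite[Chapter~11]{MV} therefore gives
\[
  \#\{q\in Q:q\le t\}=\frac{t}{2\log t}\left(1+\LO\left(\frac1{\log t}\right)\right).
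\]
At $t=q_j$ this reads $q_j=2j(\log q_j+\LO(1))$. Hence $\log q_j=\log j+\log_2 j+\LO(1)$, and (H.1) holds with $\kappa=2$. Now apply Corollary~\ref{cor:main}.\qed

\section{Notation and auxiliary results}\label{sec:aux}

\subsection{Notation}
We write $\nu_p(m)$ for the exponent of the prime $p$ in $m$. Since $a+b\le ab$ for $a,b\ge2$, every positive integer $m$ satisfies
\begin{equation}\label{eq:sumprod}
  \sum_{j\ge1}q_j\,\nu_{q_j}(m)\le m.
\end{equation}

\subsection{Auxiliary results}
The first lemma puts the hypotheses into the form in which we use them.

\begin{lem}\label{lem:hyp}
The following estimates hold.
\begin{enumerate}
\item For $j\ge1$ we have $q_j=\kappa j(\log q_j+\LO(1))$.
\item If $g(\nu)>1$, then $\nu\ge c_\dagger g(\nu)\bigl(1+\LO(1/\log g(\nu))\bigr)$. In particular, $g(\nu)\ll\nu$ for all $\nu\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
Taking logarithms in (H.1) gives $\log q_j=\log j+\log_2 j+\LO(1)$, and (1) follows. For (2) we may assume that $g(\nu)$ is large. Choose $j$ with $q_j\le g(\nu)<q_{j+1}$. By (H.1) we have $q_{j+1}-q_j\ll j\ll q_j/\log q_j$, and (H.2) and (H.3) then give
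\[
  \nu\ge g^\dagger(q_j)=c_\dagger q_j+\LO\Bigl(\frac{q_j}{\log q_j}\Bigr)
  =c_\dagger g(\nu)+\LO\Bigl(\frac{g(\nu)}{\log g(\nu)}\Bigr).\qedhere
\]
\end{proof}

The second lemma accounts for the constant $C_g$; compare~\cite[Lemma~3.3(a)]{BEFS} and~\cite[Lemma~6.2]{ETT}.

\begin{lem}\label{lem:CS}
Let $J\subset\NN$ be finite, and let $a_j\in\NN_0$ for $j\in J$. Then
\[
  \sum_{j\in J}\log g(a_j)\le\frac{C_g}{2}\Biggl(\sum_{j\in J}ja_j\Biggr)^{1/2}.
\]
\end{lem}

\begin{proof}
Let $y_k=\#\{j\in J:a_j\ge k\}$. Since $\log g(a)=\Delta_1+\dots+\Delta_a$,
\begin{equation}\label{eq:layers}
  \sum_{j\in J}\log g(a_j)=\sum_{k\ge1}y_k\Delta_k.
\end{equation}
Any $y$ distinct positive integers have sum at least $y^2/2$, so
\[
  \sum_{j\in J}ja_j=\sum_{k\ge1}\;\sum_{j\in J,\;a_j\ge k}j\ge\frac12\sum_{k\ge1}y_k^2.
\]
Now apply the Cauchy--Schwarz inequality to~\eqref{eq:layers} and recall~\eqref{eq:Cg}.
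\end{proof}

\section{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

Let $n\le x$. We may assume that $f(n)\ne0$, since $f(0)=1$. In this section $p$ runs over the primes in $Q$ that divide $n$. Put
\[
  z=\frac{\sqrt{\log x}}{(\log_2 x)^3},\qquad
  m_p=g(\nu_p(n)),\qquad
  a_j=\nu_{q_j}(f(n)).
\]
By~\eqref{eq:f} we have $f(n)=\prod_p m_p$, and
\begin{equation}\label{eq:start}
  a_j=\sum_p\nu_{q_j}(m_p),\qquad
  \log f(f(n))\le\sum_{j\ge1}\log g(a_j).
\end{equation}
Lemma~\ref{lem:hyp}(2) gives $\sum_p m_p\ll\sum_p\nu_p(n)\ll\log x$. In particular, every $m_p$ and every $a_j$ is $\LO(\log x)$.

\subsection{Bounding the exceptional primes}
Call $q_j$ \emph{exceptional} if $q_j\le z$, or if $q_j\mid m_p$ for some $p\le z$. As $m_p<z^3$ for large $x$, each $m_p$ has at most two prime factors exceeding $z$. So there are at most $3z$ exceptional primes. Each has $\log g(a_j)\ll\log_2 x$, whence
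\begin{equation}\label{eq:exc}
  \sum_{q_j\text{ exceptional}}\log g(a_j)\ll z\log_2 x=\frac{\sqrt{\log x}}{(\log_2 x)^2}.
\end{equation}

\subsection{Bounding the remaining primes}
Let $J$ be the set of those $j$ for which $q_j$ divides $f(n)$ and is not exceptional. If $j\in J$ and $q_j\mid m_p$, then $p>z$ and $m_p\ge q_j>z$. So Lemma~\ref{lem:hyp} shows that, for some $\lambda=1+\LO(1/\log z)$,
\[
  j\le\frac{\lambda q_j}{\kappa\log z}\quad\text{if }j\in J,
  \qquad
  m_p\le\frac{\lambda\,\nu_p(n)}{c_\dagger}\quad\text{if }m_p>z.
\]
Using~\eqref{eq:start}, then~\eqref{eq:sumprod}, and finally $\prod_p p^{\nu_p(n)}\le x$, we obtain
\[
  \sum_{j\in J}q_ja_j
  =\sum_{\substack{p>z\\ m_p>z}}\;\sum_{j\in J}q_j\,\nu_{q_j}(m_p)
  \le\sum_{\substack{p>z\\ m_p>z}}m_p
  \le\frac{\lambda}{c_\dagger}\sum_{p>z}\nu_p(n)
  \le\frac{\lambda\log x}{c_\dagger\log z}.
\]
Hence $\sum_{j\in J}ja_j\le\lambda^2\log x/(\kappa c_\dagger(\log z)^2)$, and Lemma~\ref{lem:CS} yields
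\begin{equation}\label{eq:main}
  \sum_{j\in J}\log g(a_j)\le\frac{\lambda C_g}{\sqrt{\kappa c_\dagger}}\cdot\frac{\sqrt{\log x}}{2\log z}.
\end{equation}
Since $2\log z=\log_2 x-6\log_3 x$, the theorem follows on adding~\eqref{eq:exc} and~\eqref{eq:main}.\qed

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

As in~\cite[\S2]{BEFS} and~\cite[\S8]{ETT}, we make Lemma~\ref{lem:CS} nearly an equality by taking $y_k$ proportional to $\Delta_k$. For $g(\nu)=\alpha\nu+1$ the sequence $(\Delta_k)$ is decreasing, and $0<\Delta_k\le\alpha/k$. Let $T$ be large, and put
\[
  y_k=\lfloor T\Delta_k\rfloor,\qquad
  N=\prod_{k\ge1}\prod_{j\le y_k}q_j,\qquad
  r=\sum_{k\ge1}y_k.
\]
Here $y_k=0$ for $k>\alpha T$, so $r\ll T\log T$. Write $N=u_1\cdots u_r$ with primes $u_i\in Q$, not necessarily distinct. By (H.3) the numbers $(u_i-1)/\alpha$ are integers, and
\[
  n=\prod_{i\le r}q_i^{(u_i-1)/\alpha}
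\]
satisfies $f(n)=N$.

As $(y_k)$ is non-increasing, $q_j^k$ divides $N$ exactly when $j\le y_k$. Thus~\eqref{eq:layers} gives
\begin{equation}\label{eq:value}
  \log f(f(n))=\sum_{k\ge1}y_k\Delta_k
  \ge\sum_{k\le T}(T\Delta_k-1)\Delta_k
  =\frac{C_g^2}{8}T+\LO(\log T).
\end{equation}

It remains to bound $n$. By Lemma~\ref{lem:hyp}(1) we have $q_j\le\kappa j(\log q_r+\LO(1))$ for $j\le r$, and by (H.1) we have $\log q_r\le\log T+\LO(\log_2 T)$. Also $y_k\le r$ for every $k$, and $\sum_k y_k(y_k+1)\le C_g^2T^2/8+r$. Therefore
\[
  \log n\le\frac{\log q_r}{\alpha}\sum_{k\ge1}\sum_{j\le y_k}q_j
  \le\frac{\kappa C_g^2}{16\alpha}(T\log T)^2\left(1+\LO\left(\frac{\log_2 T}{\log T}\right)\right).
\]
Now let $\eta=\log_3 x/\log_2 x$ and choose
\[
  T=(1-B\eta)\,\frac{8}{C_g\sqrt{\kappa/\alpha}}\cdot\frac{\sqrt{\log x}}{\log_2 x}
\]
with a constant $B>0$. For large $x$ we have $\frac13\log_2 x\le\log T\le\frac12\log_2 x$, so that
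\[
  \log n\le(1-B\eta)^2(1+\LO(\eta))\log x,
\]
where the implied constant does not depend on $B$. If $B$ is large enough, then $n\le x$, and~\eqref{eq:value} is the required lower bound for $M(x)$.\qed

\begin{thebibliography}{99}

\bibitem{BEFS}
Y.~Buttkewitz, C.~Elsholtz, K.~Ford and J.-C.~Schlage-Puchta,
\emph{A problem of Ramanujan, Erd\H{o}s, and K\'atai on the iterated divisor function},
Int. Math. Res. Not. IMRN 2012, no.~17, 4051--4061; arXiv:1108.1815.

\bibitem{ETT}
C.~Elsholtz, M.~Technau and N.~Technau,
\emph{The maximal order of iterated multiplicative functions},
Mathematika \textbf{65} (2019), no.~4, 990--1009; arXiv:1709.04799. Numbering refers to the arXiv version.

\bibitem{EI}
P.~Erd\H{o}s and A.~Ivi\'c,
\emph{On the iterates of the enumerating function of finite abelian groups},
Bull. Acad. Serbe Sci. Arts Cl. Sci. Math. Natur. \textbf{17} (1989), 13--22.

\bibitem{EK}
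P.~Erd\H{o}s and I.~K\'atai,
\emph{On the growth of $d_k(n)$},
Fibonacci Quart. \textbf{7} (1969), 267--274.

\bibitem{IR}
K.~Ireland and M.~Rosen,
\emph{A Classical Introduction to Modern Number Theory},
2nd ed., Springer, 1990.

\bibitem{MV}
H.~L.~Montgomery and R.~C.~Vaughan,
\emph{Multiplicative Number Theory I: Classical Theory},
Cambridge University Press, 2007.

\bibitem{Ramanujan}
S.~Ramanujan,
\emph{Highly composite numbers},
Proc. London Math. Soc. (2) \textbf{14} (1915), 347--409.

\bibitem{Shiu}
P.~Shiu,
\emph{The maximum orders of multiplicative functions},
Quart. J. Math. Oxford Ser. (2) \textbf{31} (1980), 247--252.

\bibitem{Smati1}
A.~Smati,
\emph{Sur un probl\`eme de S.~Ramanujan},
C. R. Math. Acad. Sci. Paris \textbf{340} (2005), 1--4.

\bibitem{Smati2}
A.~Smati,
\emph{Sur un probl\`eme de S.~Ramanujan, II},
C. R. Math. Acad. Sci. Paris \textbf{348} (2010), 835--838.

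\bibitem{Wigert}
S.~Wigert,
\emph{Sur l'ordre de grandeur du nombre des diviseurs d'un entier},
Ark. Mat. Astr. Fys. \textbf{3} (1907), no.~18, 1--9.

\end{thebibliography}

\end{document}
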